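\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{{\bf k}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Drinfeld generators from one entry of the pentagon]
{Drinfeld generators and $\Gamma$-functions from one matrix entry
of the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enriquez's theorem that $\grt_1(\kk)$ and its
Drinfeld generators have the same span in the free metabelian Lie algebra
of rank two. The proof evaluates the pentagon equation on $4\times4$
matrices and reads off one entry. The same entry gives the
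$\Gamma$-function formula for associators.
\end{abstract}

\maketitle

\section*{Introduction and main results}

\subsection{The metabelian image of $\grt_1(\kk)$}

Throughout, $\kk$ is a field of characteristic zero and
$\f_2\subset\kk\langle A,B\rangle$ is the free Lie algebra on $A,B$.
The Lie algebra $\t_4$ is presented by generators $t_{ij}=t_{ji}$
($1\leq i\neq j\leq4$) and relations
$$
[t_{ij},t_{kl}]=0,\qquad [t_{ij}+t_{ik},t_{jk}]=0
\qquad(\text{distinct indices}).
$$
For disjoint subsets $I,J,L$ of $\{1,2,3,4\}$, we write
$t_{IJ}=\sum_{i\in I,\,j\in J}t_{ij}$ and $F^{I,J,L}=F(t_{IJ},t_{JL})$.
Drinfeld's Lie algebra $\grt_1(\kk)$ \cite{Dr} consists of the
$\psi\in\f_2$ which satisfy $\psi(B,A)=-\psi(A,B)$ and
\begin{gather}
\psi(A,B)+\psi(B,C)+\psi(C,A)=0,\qquad C=-A-B, \label{hex}\\
\psi^{12,3,4}-\psi^{1,23,4}+\psi^{1,2,34}=\psi^{2,3,4}+\psi^{1,2,3}.
\label{pent}
\end{gather}

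Put $\p=[\f_2,\f_2]$. The operators $\ad A$ and $\ad B$ commute on
$\p/[\p,\p]$, and each $\psi\in\p$ determines a unique polynomial
$f_\psi\in\kk[u,v]$ with
$$
\psi\equiv f_\psi(\ad A,\ad B)[A,B] \mod [\p,\p].
$$
We encode the class of $\psi$ by $b_\psi=uvf_\psi$; this is the polynomial
$i([\psi])$ of \cite{En}. The Drinfeld generators
$\sigma_3,\sigma_5,\ldots\in\grt_1(\kk)$ have
$b_{\sigma_n}=(u+v)^n-u^n-v^n$.

\begin{theorem}[Enriquez]\label{main}
Let $\psi\in\f_2$ be a homogeneous solution of \eqref{hex} and
\eqref{pent}, of degree $n$. Then $\psi\in\p$ and
$$
b_\psi=c\,\big((u+v)^n-u^n-v^n\big)
$$
for some $c\in\kk$, which is zero if $n$ is even. Thus the class of $\psi$
in $\p/[\p,\p]$ is a multiple of that of $\sigma_n$ for odd $n\geq3$, and
vanishes for all other $n$.
\end{theorem}

This is Theorem 0.1 of \cite{En}, in the stronger form of Remark 0.2 there.
The original proof works with the action of $\t_4$ on a quotient of the free
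algebra in three letters, which it computes by several inductions. Another
route goes through the double shuffle relations, which Furusho derives from
the pentagon by means of the bar construction on $\mathcal M_{0,5}$
\cite{Fu1}. The statement for $\grt_1(\kk)$ also follows from the recently
proved Deligne--Drinfeld conjecture \cite{Op,Wi}, because the Lie bracket of
$\grt_1(\kk)$ takes values in $[\p,\p]$.

The proof below uses none of these results. We let $\t_4$ act by matrices of
size $4$ and rank one, and take the $(1,4)$ entry of \eqref{pent}. Two terms
vanish, two are values of $b_\psi$, and the fifth is visibly symmetric in
two variables. This symmetry is the $2$-cocycle equation for $b_\psi$.

\subsection{The $\Gamma$-function of an associator}

An associator with parameter $\lambda\in\kk^\times$ is a group-like series
$\Phi\in\kk\langle\langle A,B\rangle\rangle$ such that
\begin{gather}
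\Phi(A,B)e^{\lambda A/2}\Phi(C,A)e^{\lambda C/2}\Phi(B,C)e^{\lambda B/2}=1,
\qquad C=-A-B, \label{Hex}\\
\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3}=\Phi^{1,2,34}\Phi^{12,3,4}.
\label{Pent}
\end{gather}
For a series $X$, let $X_BB$ be the part of $X$ made of words ending in $B$,
and let $X^{\ab}\in\kk[[u,v]]$ be the image of $X$ under $A\mapsto u$,
$B\mapsto v$. The Bernoulli numbers are denoted by $B_n$.

\begin{theorem}\label{gamma}
For every associator $\Phi$ with parameter $\lambda$, there is a unique
series $\Gamma_\Phi(t)=\exp\big(-\sum_{n\geq2}\zeta_\Phi(n)t^n/n\big)$ over
$\kk$ with
$$
(1+\Phi_BB)^{\ab}=\frac{\Gamma_\Phi(u+v)}{\Gamma_\Phi(u)\Gamma_\Phi(v)}.
$$
If $n$ is even, then $\zeta_\Phi(n)=-\lambda^nB_n/(2\cdot n!)$.
\end{theorem}

This is Corollary 0.4 of \cite{En}. It is also due to Deligne and Terasoma
\cite{DT}, and Ihara \cite{Ih} proved a $\Gamma$-factorization for the
Grothendieck--Teichm\"uller group. Enriquez deduces it from Theorem
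\ref{main}, the torsor structure on associators and the
Knizhnik--Zamolodchikov associator. We obtain it directly from the $(1,4)$
entry of \eqref{Pent}.

\subsection*{Sources of the method}

The matrices of Lemma \ref{rep} are classical: they form the infinitesimal
Gassner representation (see \cite{KM}). Marin \cite{Ma} studied the action
of the Grothendieck--Teichm\"uller group on the closely related Burau
representation, and \cite{Op,Wi} also proceed by evaluating the pentagon in
an explicit representation, in characteristic two.

The series $K_F$ below is, up to normalization, the generating function of
Ohno and Zagier \cite{OZ}. Its symmetry corresponds to the exchange of the
two upper parameters of Gauss's hypergeometric function. The closest work is
that of Furusho \cite{Fu2}, who expresses this series in terms of
$\Gamma_\Phi$ for any associator, using $2\times2$ matrices; see also
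\cite{Te}. We argue in the opposite direction, obtaining a formula for $K_F$
from the pentagon and deducing from it that $\Gamma_\Phi$ exists. The use of
lexicographically ordered words and the two final steps (a differentiation,
then the hexagon) follow \cite{En}. Lemma \ref{cocycle} is the
characteristic zero case of Lazard's lemma on symmetric cocycles \cite{La}.

\section{Proof of Theorem \ref{main}}

If $\psi=\mu A+\nu B$, the two sides of \eqref{pent} differ by
$\mu t_{12}+\nu t_{34}$. So there is no nonzero solution of degree $1$, and
we may assume that $n\geq2$ and $\psi\in\p$.

For a word $W$ which begins with $A$ and ends with $B$, put
$$
K_W(p,q,r)=p^{\#AA}\,q^{\#BB}\,r^{\#BA},
$$
where $\#XY$ counts the places in $W$ at which $X$ is immediately followed
by $Y$. Put $K_W=0$ for all other words. By linearity and continuity, this
defines $K_F\in\kk[[p,q,r]]$ for all
$F\in\kk\langle\langle A,B\rangle\rangle$.

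\begin{lemma}\label{words}
For $\psi\in\p$, we have $K_\psi(u,-v,0)=f_\psi(u,v)$.
\end{lemma}

\begin{proof}
Only the words $A^kB^l$ with $k,l\geq1$ contribute to the left side, and
they do so with weight $u^{k-1}(-v)^{l-1}$. Every word occurring in an
element of $\p$ contains both letters, so $A^kB^l$ does not occur in a
product of two or more elements of $\p$. Hence the left side vanishes on
$[\p,\p]$. It remains to note that the coefficient of $A^kB^l$ in
$(\ad A)^{k-1}(\ad B)^{l-1}[A,B]$ is $(-1)^{l-1}$.
\end{proof}

Let $R=\kk[[u,v,w]]$, let $e_1,\ldots,e_4$ be the standard basis of $R^4$,
and write $e_I=\sum_{i\in I}e_i$. We fix the weights
$$
(m_1,m_2,m_3,m_4)=(0,\ u+w,\ -w,\ -u-v).
$$

\begin{lemma}\label{rep}
The formula $t_{ij}\,\xi=(\xi_i-\xi_j)(m_je_i-m_ie_j)$ defines an action of
$\t_4$ on $R^4$.
\end{lemma}

\begin{proof}
Clearly $t_{ij}=t_{ji}$, and $t_{ij}t_{kl}=0$ for distinct $i,j,k,l$. Let
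$T=t_{ij}+t_{ik}+t_{jk}$ and $s=m_i+m_j+m_k$. Then
$$
(T\xi)_h=s\,\xi_h-(m_i\xi_i+m_j\xi_j+m_k\xi_k)\qquad\text{for }h=i,j,k,
$$
and the remaining coordinate of $T\xi$ is zero. So $T$ multiplies by $s$
both the difference $\xi_j-\xi_k$ and the vector $m_ke_j-m_je_k$. That is,
$t_{jk}T=s\,t_{jk}=Tt_{jk}$.
\end{proof}

\begin{lemma}\label{entry}
Let $(I,J,L)$ be one of $(12,3,4)$, $(1,23,4)$, $(1,2,34)$, and let $x,y,z$
be the sums of the weights over $I,J,L$. For
$F\in\kk\langle\langle A,B\rangle\rangle$ and $l\in L$, the $(1,l)$ entry of
$F^{I,J,L}$ is
$$
m_l\,y\,K_F(x+y,\,y+z,\,xz).
$$
\end{lemma}

\begin{proof}
Put $P=t_{IJ}$, $Q=t_{JL}$, $\alpha=ye_I-xe_J$ and $\beta=ye_L-ze_J$. If the
coordinates of $\xi$ take constant values $\xi_I,\xi_J,\xi_L$ on the three
blocks, then $P\xi=(\xi_I-\xi_J)\alpha$ and $Q\xi=(\xi_L-\xi_J)\beta$. Hence
\begin{equation}\label{PQ}
\begin{aligned}
Pe_L&=0, &\qquad P\alpha&=(x+y)\alpha, &\qquad P\beta&=z\alpha,\\
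Qe_L&=\beta, & Q\alpha&=x\beta, & Q\beta&=(y+z)\beta.
\end{aligned}
\end{equation}
We may assume that $F$ is a word $W$. Suppose that it begins with $A$ and
ends with $B$. Its last letter sends $e_L$ to $\beta$, after which each
occurrence of $AA$, $BB$, $AB$, $BA$ contributes a factor $x+y$, $y+z$, $z$,
$x$ respectively. As $\#AB=\#BA+1$, we get
$W(P,Q)e_L=zK_W(x+y,y+z,xz)\,\alpha$. For any other word, $W(P,Q)e_L$ is a
multiple of $\beta$ or of $e_L$. In all cases, its first coordinate is
$zy\,K_W(x+y,y+z,xz)$.

Finally, $\eta=ze_l-m_le_L$ satisfies $P\eta=0$ and $Q\eta=y\eta$, so the
first coordinate of $W(P,Q)\eta$ is zero. Since $z\neq0$, the lemma follows.
\end{proof}

With our weights, Lemma \ref{entry} reads
\begin{equation}\label{table}
\begin{array}{c|c|c}
I,J,L & (x,y,z) & (1,l)\text{ entry of }F^{I,J,L}\\ \hline
12,3,4 & (u+w,\,-w,\,-u-v) & -m_l\,w\,S_F\\
1,23,4 & (0,\,u,\,-u-v) & m_l\,u\,K_F(u,-v,0)\\
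1,2,34 & (0,\,u+w,\,-u-v-w) & m_l\,(u+w)\,K_F(u+w,-v,0)
\end{array}
\end{equation}
where
$$
S_F=K_F\big(u,\ -u-v-w,\ -(u+v)(u+w)\big).
$$
The point is that $S_F$ \emph{is symmetric in $v$ and $w$}, whatever $F$ is.

\begin{lemma}\label{cocycle}
Let $b\in uv\,\kk[u,v]$ be homogeneous of degree $n\geq2$. If
$b(u+w,v)-b(u,v)$ is symmetric in $v$ and $w$, then
$b=c\,((u+v)^n-u^n-v^n)$ for some $c\in\kk$.
\end{lemma}

\begin{proof}
Define $c$ by $(\partial_vb)(u,0)=nc\,u^{n-1}$. Differentiating
$$
b(u+w,v)-b(u,v)=b(u+v,w)-b(u,w)
$$
with respect to $w$ at $w=0$ gives
$\partial_ub=nc\,((u+v)^{n-1}-u^{n-1})$. Now integrate, using $b(0,v)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Write $f=f_\psi$, $b=b_\psi$, and take the $(1,4)$ entry of \eqref{pent}.
The right side contributes nothing, since the first row of $\psi^{2,3,4}$
and the last column of $\psi^{1,2,3}$ are zero. We evaluate the left side by
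\eqref{table} and Lemma \ref{words}, and multiply by $v/m_4$. The result is
$$
b(u+w,v)-b(u,v)=vw\,S_\psi .
$$
By Lemma \ref{cocycle}, $b=c\,((u+v)^n-u^n-v^n)$.

Since $[A,B]=[B,C]=[C,A]$, equation \eqref{hex} modulo $[\p,\p]$ says that
$$
f(u,v)+f(v,-u-v)+f(-u-v,u)=0.
$$
For even $n$ and $(u,v)=(1,0)$, this is $nc+nc+2c=0$. Hence $c=0$.
\end{proof}

\section{Proof of Theorem \ref{gamma}}

Write $\Phi=\exp\varphi$, where $\varphi$ is a Lie series. By \eqref{Pent},
the linear part of $\varphi$ satisfies \eqref{pent}, so it is zero. We can
therefore define $f=f_\varphi$ degree by degree, and we put $H=1+uvf$. By
Lemma \ref{words} and its proof, $K_\Phi(u,-v,0)=f(u,v)$.

\begin{lemma}
We have $(1+\Phi_BB)^{\ab}=H$.
\end{lemma}

\begin{proof}
The map $\theta(X)=(X_BB)^{\ab}$ satisfies $\theta(XY)=X^{\ab}\theta(Y)$
when $Y$ has no constant term. As $\p^{\ab}=0$, it vanishes on $[\p,\p]$ and
on $\varphi^j$ for $j\geq2$, and for $\psi\in\p$ we have
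$\theta([A,\psi])=u\theta(\psi)$ and $\theta([B,\psi])=v\theta(\psi)$.
Since $\theta([A,B])=uv$, we get $\theta(\Phi)=\theta(\varphi)=uvf$.
\end{proof}

\begin{lemma}\label{mult}
We have $H(u,v)=(1-vw\,S_\Phi)\,H(u+w,v)$.
\end{lemma}

\begin{proof}
Take the $(1,4)$ entry of \eqref{Pent}. The matrix $\Phi^{1,2,3}$ fixes
$e_4$, and $\Phi^{2,3,4}$ does not change first coordinates. So, by
\eqref{table}, the left side gives $m_4uf(u,v)$.

For the right side, let $\xi=\Phi^{12,3,4}e_4$. By \eqref{PQ} and
\eqref{table}, $\xi_1=\xi_2=-m_4wS_\Phi$. The linear form $\sum m_i\xi_i$
vanishes on the image of each $t_{ij}$, so it has the same value $m_4$ on
$\xi$ as on $e_4$. Since $\sum m_i=-v$, we obtain
$$
\xi=\xi_1e_{1234}+\sum_{l=3,4}(\xi_l-\xi_1)e_l,\qquad
\sum_{l=3,4}m_l(\xi_l-\xi_1)=m_4(1-vwS_\Phi).
$$
Every $t_{ij}$ kills $e_{1234}$, so $\Phi^{1,2,34}$ fixes this vector.
Computing the first coordinate of $\Phi^{1,2,34}\xi$ by \eqref{table} and
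cancelling $m_4$, we find
$$
uf(u,v)=-wS_\Phi+(1-vwS_\Phi)(u+w)f(u+w,v).
$$
Multiply by $v$ and add $1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{gamma}]
By Lemma \ref{mult}, $\log H(u+w,v)-\log H(u,v)$ is symmetric in $v$ and
$w$. Applying Lemma \ref{cocycle} in each degree, we get
$$
\log H=\sum_{n\geq2}c_n\big((u+v)^n-u^n-v^n\big)
$$
for unique scalars $c_n$. This is the first assertion, with
$\zeta_\Phi(n)=-nc_n$. In particular, $H$ and $f$ are symmetric in $u,v$.

For the second assertion, evaluate \eqref{Hex} at the matrices
$$
A=\begin{pmatrix}t&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&t\\0&0\end{pmatrix}
$$
over $\kk[[t]]$. Here $[A,B]=[B,C]=[C,A]=tB$ and $B^2=0$, and
$\ad A,\ad B,\ad C$ multiply $B$ by $t,0,-t$. Hence $\Phi(A,B)$,
$\Phi(C,A)$ and $\Phi(B,C)$ are unipotent, with upper right entries
$t^2f(t,0)$, $t^2f(-t,t)=1-H(-t,t)$ and $t^2f(0,-t)$. The first row of
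$e^{\lambda C/2}$ is $(e^{-\lambda t/2},\,e^{-\lambda t/2}-1)$. The upper
right entry of \eqref{Hex} therefore gives
$$
e^{\lambda t/2}H(-t,t)=1+\lambda t/2+t^2\big(f(t,0)+f(0,-t)\big).
$$
Both $H(-t,t)$ and $f(t,0)+f(0,-t)$ are even in $t$. Taking odd parts, we
obtain
$$
\Gamma_\Phi(t)\Gamma_\Phi(-t)=\frac1{H(-t,t)}
=\frac{\sinh(\lambda t/2)}{\lambda t/2}
=\exp\Big(\sum_{n\geq2\ \mathrm{even}}\frac{B_n(\lambda t)^n}{n\cdot n!}\Big).
$$
Comparing logarithms gives the value of $\zeta_\Phi(n)$ for even $n$.
\end{proof}

\begin{remark}
Lemma \ref{mult} now expresses $S_\Phi$, and hence $K_\Phi$, in terms of
$\Gamma_\Phi$. This recovers the Ohno--Zagier relation for associators
\cite{OZ,Fu2}.
\end{remark}

\begin{thebibliography}{Fu2}

\bibitem[DT]{DT} P. Deligne, T. Terasoma,
\emph{Harmonic shuffle relation for associators}, unpublished preprint.

\bibitem[Dr]{Dr} V. Drinfeld,
\emph{On quasitriangular quasi-Hopf algebras and on a group that is closely
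connected with $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$},
Leningrad Math. J. 2 (1991), 829--860.

\bibitem[En]{En} B. Enriquez,
\emph{On the Drinfeld generators of $\grt_1(\kk)$ and $\Gamma$-functions for
associators}, arXiv:math/0502084.

\bibitem[Fu1]{Fu1} H. Furusho,
\emph{Double shuffle relation for associators},
Ann. of Math. 174 (2011), 341--360; arXiv:0808.0319.

\bibitem[Fu2]{Fu2} H. Furusho,
\emph{The $\ell$-adic hypergeometric function and associators},
arXiv:2107.04733.

\bibitem[Ih]{Ih} Y. Ihara,
\emph{On beta and gamma functions associated with the
Grothendieck--Teichm\"uller group}, in: Aspects of Galois theory,
London Math. Soc. Lecture Note Ser. 256 (1999), 144--179.

\bibitem[KM]{KM} M. Kapovich, J. Millson,
\emph{Quantization of bending deformations of polygons in $\mathbb E^3$,
hypergeometric integrals and the Gassner representation},
Canad. Math. Bull. 44 (2001), 36--60.

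\bibitem[La]{La} M. Lazard,
\emph{Sur les groupes de Lie formels \`a un param\`etre},
Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem[Ma]{Ma} I. Marin,
\emph{Caract\`eres de rigidit\'e du groupe de Grothendieck-Teichm\"uller},
arXiv:math/0502117.

\bibitem[OZ]{OZ} Y. Ohno, D. Zagier,
\emph{Multiple zeta values of fixed weight, depth, and height},
Indag. Math. 12 (2001), 483--487.

\bibitem[Op]{Op} OpenAI,
\emph{The Deligne--Drinfeld conjecture}, preprint (2026),
github.com/openai/math.

\bibitem[Te]{Te} T. Terasoma,
\emph{Brown--Zagier relation for associators}, arXiv:1301.7474.

\bibitem[Wi]{Wi} T. Willwacher,
\emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
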